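# An elementary proof of Harrach's theorem on Poisson transforms adapted to the BGG complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrach constructed Poisson transforms from the BGG complex of the standard tractor bundle on the conformal sphere to tractor-valued forms on hyperbolic space. He proved that their values are coclosed eigenforms, and that they intertwine the BGG operators with the exterior derivative. We give a short proof of the full theorem, for all density weights and with the exact constants. We write the transform as the average of a tensor over the visual sphere. The eigenvalue equation then comes from differentiating a power of the height in the upper half-space, and the intertwining relation comes from one integration by parts.

## 1. The theorem and earlier work

Let $\mathbb V=\mathbb R^{n+1,1}$ and $G=\mathrm{SO}(n+1,1)_0$. Hyperbolic space $H=G/K$ is the future sheet of $\langle x,x\rangle=-1$, so $T_xH=x^\perp\subset\mathbb V$. The conformal sphere $S=G/P$ is the set of future null rays. Sections of the density bundle $\mathcal E[\lambda]$ are functions on the future null cone that are homogeneous of degree $\lambda$.

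The standard tractor bundles are $H\times\mathbb V$ and $S\times\mathbb V$. The tractor connection is the trivial one, so the covariant exterior derivative is the componentwise $d$.

On $H\times \mathbb V$ one uses the positive definite metric $\langle\,\cdot\,,R\,\cdot\,\rangle$, where $Rv=v+2\langle v,x\rangle x$. The formal adjoint of $d$ is therefore
$$\delta=R\,\delta_0R,$$
where $\delta_0$ is the scalar codifferential applied componentwise. The twisted Laplacian is $\Delta=d\delta+\delta d$.

On $S$, let $\partial^*$ be the Kostant codifferential, written out in (3) below. Let $\pi:\ker\partial^*\to\mathcal H_k=\ker\partial^*/\operatorname{im}\partial^*$ be the projection to homology. A section $\sigma$ of $\mathcal H_k$ has a unique representative $L\sigma$ with $\partial^*dL\sigma=0$, and the BGG operator is $D_k=\pi\, d\,L$ [CSS, CD]. We check existence and uniqueness of $L\sigma$ directly in Section 4.

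**Theorem** (Harrach [H]). *Let $1\le k\le n-1$ and $\lambda\in\mathbb R$. The $G$-equivariant operators*
$$\Phi_{k,\lambda}:\Omega^k(S,\mathbb V\otimes\mathcal E[\lambda])\to\Omega^k(H,TH)\subset\Omega^k(H,\mathbb V)$$
*defined in (4) vanish on $\operatorname{im}\partial^*$ and induce nonzero operators $\underline\Phi_{k,\lambda}$ on $\Gamma(\mathcal H_k\otimes\mathcal E[\lambda])$. Moreover:*

**(i)** *$\delta\,\underline\Phi_{k,\lambda}=0$ and $\Delta\,\underline\Phi_{k,\lambda}=-\lambda(n-2k+\lambda)\,\underline\Phi_{k,\lambda}$.*

**(ii)** *For $k\le n-2$,*
$$(k+2)\,d\circ\underline\Phi_{k,0}=(-1)^{n-k}k(n-2k)\,\underline\Phi_{k+1,0}\circ D_k .$$

**(iii)** *$\Phi_{k,0}\circ d\circ\partial^*=0$.*

Parts (i) and (ii) are the main theorem of [H]. Part (iii), together with $\Phi_{k,0}\,\partial^*=0$, is what [H] calls factoring to the BGG complex.

**Earlier work.** The proof in [H] uses a calculus of invariant kernels on $G/(K\cap P)$.

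- Harmonicity for $\lambda=0$ is deduced from (iii) and two formulas for the Casimir operator, due to Čap–Souček and to Matsushima–Murakami.
- The case $\lambda\ne0$ needs a separate argument with Lie derivatives of the kernel and preimages under $\partial^*$.
- Part (ii) rests on a lengthy computation, for which the reader is referred to the thesis [H2].

The scalar-valued prototype is due to Gaillard [G], and Lott [L] describes it as a visual average. Olbrich [O] passes from Gaillard's theory of harmonic forms to general finite-dimensional coefficients by translation functors.

Čap, Harrach and Julg [CHJ, §2] show that a transform which factors to the BGG complex is the fibre integral of an equivariant map applied to Kostant's harmonic representative. Their theory uses the two Casimir formulas and the inverse of $d\partial^*+\partial^*d$ on $\operatorname{im}\partial^*$. They go on to prove coclosedness and compatibility with $d$ in real rank one, for trivial coefficients. I know of no proof of the theorem above, with its weights and constants, other than that of [H, H2].

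**What is new.** The new contribution is the proof, together with the closed formula (4) for Harrach's operators. The proof occupies Sections 2–4 and uses only exterior algebra, the half-space model and the divergence theorem. It needs no Casimir operator, representation theory or kernel calculus, and it treats all $\lambda$ at once.

Two ideas are borrowed. The first is visual averaging [G, L, CHJ]. The second is the classical device of moving the boundary point to infinity, so that a Poisson kernel becomes a power of the height; see for example [W].

Section 5 is not used in the proof. It checks that (4) is exactly the operator defined in [H], normalisation included.

## 2. The operators

### Linear algebra

Let $W$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. We identify vectors with covectors and write $\iota_j$ for contraction with $e_j$. On $\Lambda^pW\otimes W$, wedge products and contractions act on the first factor. For $\mu=\sum\mu_j\otimes e_j$ we write $\langle\mu,e_j\rangle=\mu_j$.

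The alternation, the trace and their adjoints are
$$\operatorname{alt}\mu=\sum e_j\wedge\mu_j,\qquad \operatorname{tr}\mu=\sum\iota_j\mu_j,$$
$$\operatorname{alt}^*b=\sum\iota_jb\otimes e_j,\qquad \operatorname{tr}^*r=\sum(e_j\wedge r)\otimes e_j .$$
All our algebra comes from the rules $\iota_i(e_j\wedge b)=\delta_{ij}b-e_j\wedge\iota_ib$ and $\sum e_j\wedge\iota_jb=pb$ for $b\in\Lambda^pW$. On $\Lambda^pW$ they give
$$\operatorname{alt}\operatorname{alt}^*=p,\qquad \operatorname{tr}\operatorname{tr}^*=n-p,\qquad \operatorname{tr}\operatorname{alt}^*=0,\qquad \operatorname{alt}\operatorname{tr}^*=0. \tag{1}$$

Call $\mu$ a *hook* if $\operatorname{alt}\mu=0$ and $\operatorname{tr}\mu=0$. By (1), the orthogonal projection of $\mu\in\Lambda^pW\otimes W$ onto the hooks is
$$\mu^\circ=\mu-\frac{\operatorname{alt}^*\operatorname{alt}\mu}{p+1}-\frac{\operatorname{tr}^*\operatorname{tr}\mu}{n-p+1}. \tag{2}$$
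This projection kills the images of $\operatorname{alt}^*$ and $\operatorname{tr}^*$.

### The sphere seen from a point

Fix $x\in H$. Each ray $\ell\in S$ contains a unique vector
$$\xi=x+u,\qquad u\in S_x:=\{u\in T_xH:|u|=1\}.$$
This identifies $S$ with the round sphere $S_x$. Evaluation at $\xi$ trivialises $\mathcal E[\lambda]$.

Put $W=T_uS_x=\{x,u\}^\perp$. Then $\mathbb V=\mathbb Ru\oplus W\oplus\mathbb R\xi$, so a weighted $\mathbb V$-valued form on $S$ becomes
$$\alpha=a\otimes u+\mu+r\otimes\xi .$$
Here $a$ and $r$ are scalar forms on $S_x$, and $\mu$ is a $TS_x$-valued form.

By definition, $\partial^*$ contracts with $e_j$, acts on the values by the null rotation $v\mapsto\langle v,\xi\rangle e_j-\langle v,e_j\rangle\xi$, and sums over $j$. (Conventions differ by a nonzero constant, which affects nothing.) Thus
$$\partial^*\alpha=\operatorname{alt}^*a-(\operatorname{tr}\mu)\otimes\xi. \tag{3}$$
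In degree $1\le k\le n-1$, (1) now gives
$$\ker\partial^*=\{a=0,\ \operatorname{tr}\mu=0\},\qquad \operatorname{im}\partial^*=\{a=0,\ \mu\in\operatorname{im}\operatorname{alt}^*\}.$$
So a section $\sigma=\pi\alpha$ of $\mathcal H_k\otimes\mathcal E[\lambda]$ is the same thing as a field of hooks $\sigma^x:=\mu^\circ$ on $S_x$.

### Definition

Since $W\subset T_xH$, the field $\sigma^x$ takes values in the fixed vector space $\Lambda^kT_xH\otimes T_xH$. We can therefore integrate it against the round measure:
$$\Psi_k\sigma\,(x)=\int_{S_x}\sigma^x .$$
This defines $\Psi_k\sigma\in\Omega^k(H,TH)$. The operator $\Psi_k$ is nonzero, as one sees by concentrating $\sigma^x$ near one point.

To extend it to all forms, and to match the normalisation of [H], put
$$m=n-k,\qquad c_k=(-1)^{m(m+1)/2}\,k(k+1)(m+1)\,(m-1)!,\qquad q=\frac{m(n+2)}{(k+1)(m+1)},$$
and define
$$\Phi_{k,\lambda}\alpha\,(x)=c_k\int_{S_x}\Big(\mu^\circ+q\,a\otimes u+\frac qk\,u\wedge\operatorname{alt}^*a\Big). \tag{4}$$
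This is $G$-equivariant because it is built from $\langle\ ,\ \rangle$ alone. It vanishes on $\operatorname{im}\partial^*$, where $a=0$ and $\mu^\circ=0$. Since $a=0$ on $\ker\partial^*$, the induced operator is
$$\underline\Phi_{k,\lambda}=c_k\Psi_k .$$
In particular, the terms containing $a$ matter only for (iii).

## 3. Proof of (i)

Fix a smooth positive measure $d\ell$ on $S$. Then $\Psi_k\sigma=\int_S\omega_\ell\,d\ell$, where $\omega_\ell(x)$ is $\sigma^x(\ell)$ times the density of the round measure of $S_x$ with respect to $d\ell$. The integrand is smooth in $(x,\ell)$ and $S$ is compact, so we may differentiate under the integral. We show that each $\omega_\ell$ is already a coclosed eigenform.

Fix $\ell$, a vector $\nu\in\ell$, and orthonormal vectors $v_1,\dots,v_n\in\nu^\perp$. The functions
$$y=-1/\langle x,\nu\rangle,\qquad z_j=y\langle x,v_j\rangle$$
are half-space coordinates with $\ell$ at infinity. We have $\xi=y\nu$, and the vectors $e_j=v_j+z_j\nu$ form an orthonormal basis of $W$. As covectors on $H$,
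$$u=\langle\xi,dx\rangle=\frac{dy}y,\qquad e_j=-\langle de_j,x\rangle=\frac{dz_j}{y}.$$

The tangent vector to $S$ at $\ell$ given by $\dot\nu=v_j$ does not depend on $x$. Its image in $T_uS_x=W$ is congruent to $yv_j$ modulo $\nu$, so it equals $ye_j$. Hence, as $x$ varies:

- the round measure at $\ell$ is proportional to $y^n$;
- the coefficients of a fixed $k$-form at $\ell$ in the frame $e_j$ are proportional to $y^{-k}$;
- a fixed $\lambda$-density, evaluated at $\xi=y\nu$, is proportional to $y^\lambda$;
- the $W$-component of the fixed vector $v_j$ is $e_j$, and that of $\nu$ is zero.

A representative of $\sigma(\ell)$ has $a=0$, so it takes values in $\nu^\perp$, the span of $\nu$ and the $v_j$. The projection (2) has constant coefficients in the frame $e_j$. Writing $e_j=dz_j/y$ in the $k$ form slots contributes a further factor $y^{-k}$. Therefore
$$\omega_\ell=y^s\gamma,\qquad s=n-2k+\lambda,\qquad \gamma=\sum_j\tau_j\otimes(v_j+z_j\nu),$$
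where the $\tau_j$ are $k$-forms in $dz_1,\dots,dz_n$ with constant coefficients.

Let $\delta_e$ be the Euclidean codifferential in the coordinates $(y,z)$. The two hook conditions say exactly that
$$d\gamma=\Big(\sum dz_j\wedge\tau_j\Big)\otimes\nu=0,\qquad \delta_e\gamma=-\Big(\sum\iota_{\partial/\partial z_j}\tau_j\Big)\otimes\nu=0 .$$
In particular,
$$d\omega_\ell=s\,y^{s-1}dy\wedge\gamma=s\,u\wedge\omega_\ell .$$

The hyperbolic metric is $y^{-2}$ times the Euclidean one, so $\delta_0=y^{n+3-2p}\,\delta_e\,y^{2p-n-1}$ on $p$-forms. Since $\gamma$ involves neither $y$ nor $dy$, we get $\delta_0\omega_\ell=0$ and
$$\delta_0d\omega_\ell=s\,y^{n+1-2k}\,\delta_e\big(y^\lambda dy\wedge\gamma\big)=-\lambda s\,\omega_\ell .$$
Both $\omega_\ell$ and $d\omega_\ell$ take values in $TH$, where $R$ is the identity. Hence $\delta\omega_\ell=0$ and $\Delta\omega_\ell=-\lambda s\,\omega_\ell$. Integrating over $\ell$ proves (i). ∎

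Integrating the formula for $d\omega_\ell$ also gives
$$d\Psi_k\sigma\,(x)=(n-2k+\lambda)\int_{S_x}u\wedge\sigma^x. \tag{5}$$

## 4. Proof of (ii) and (iii)

Now $\lambda=0$ and $x$ is fixed. Let $\nabla$ be the Levi-Civita connection of $S_x$, let $e_j$ be a local orthonormal frame, and put $d^\nabla\mu=\sum e_j\wedge\nabla_j\mu$.

Write $\partial_j$ for the ordinary derivative of vector-valued functions along $e_j$. Then $\partial_j\xi=e_j$, and tangent fields $v$ satisfy the Gauss formula $\partial_jv=\nabla_jv-\langle v,e_j\rangle u$. Hence
$$d(\mu+r\otimes\xi)=-(\operatorname{alt}\mu)\otimes u+\big(d^\nabla\mu+\operatorname{tr}^*r\big)+dr\otimes\xi. \tag{6}$$

**Lemma.** *Let $F=\sum e_j\otimes F_j$ be a tensor field on $S_x$ with $F_j\in\Lambda^pW\otimes W$. Let $\operatorname{div}F$ be its covariant divergence in the first slot. Then*
$$\int_{S_x}\operatorname{div}F=\int_{S_x}\Big(u\wedge\sum_j\iota_jF_j+\sum_j\langle F_j,e_j\rangle\otimes u\Big).$$

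*Proof.* Regard $F$ as a vector field on $S_x$ with coefficients in the fixed space $\Lambda^pT_xH\otimes T_xH$. Its componentwise divergence has integral zero. At a point where $\nabla e_j=0$, this divergence is $\sum\partial_jF_j$. The Gauss formula, applied in each slot, gives
$$\partial_jF_j=\nabla_jF_j-u\wedge\iota_jF_j-\langle F_j,e_j\rangle\otimes u. \qquad ∎$$

### Proof of (ii)

Write $\sigma=\sum\sigma_j\otimes e_j$ for $\sigma^x$. Its representatives are the forms $\sigma+\operatorname{alt}^*b+r\otimes\xi$. By (6) and (1), the differential of such a form lies in $\ker\partial^*$ exactly when $b=0$ and $r=-\frac1m\operatorname{tr}d^\nabla\sigma$. This determines $L\sigma$. Since the projection (2) commutes with $\nabla$, we obtain
$$(D_k\sigma)^x=(d^\nabla\sigma)^\circ=\operatorname{div}F,\qquad F_j=(e_j\wedge\sigma)^\circ .$$

As $\sigma$ is a hook, $\operatorname{alt}(e_j\wedge\sigma)=0$ and $\operatorname{tr}(e_j\wedge\sigma)=\sigma_j$. So (2) gives
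$$F_j=e_j\wedge\sigma-\tfrac1m\operatorname{tr}^*\sigma_j .$$
We have $\sum\iota_j(e_j\wedge\sigma)=m\sigma$ and $\sum\iota_j\operatorname{tr}^*\sigma_j=\sigma-\operatorname{tr}^*\operatorname{tr}\sigma=\sigma$. Thus the two contractions in the Lemma are
$$\sum\iota_jF_j=\Big(m-\frac1m\Big)\sigma,\qquad \sum\langle F_j,e_j\rangle=\Big(1-\frac1m\Big)\operatorname{alt}\sigma=0 .$$
The Lemma gives $\Psi_{k+1}D_k\sigma\,(x)=(m-\frac1m)\int_{S_x}u\wedge\sigma$. Comparing with (5),
$$\Big(m-\frac1m\Big)\,d\circ\Psi_k=(n-2k)\,\Psi_{k+1}\circ D_k .$$
This is (ii), because the definition of $c_k$ gives $k\,(m-\frac1m)\,c_{k+1}=(-1)^m(k+2)\,c_k$. ∎

### Proof of (iii)

By (3), a $k$-form in the image of $d\partial^*$ can be written as $\alpha=d(\operatorname{alt}^*b+r\otimes\xi)$, with $b$ a $k$-form. By (6), its components satisfy $a=-kb$ and $\mu^\circ=(d^\nabla\operatorname{alt}^*b)^\circ$.

Since $e_j\wedge\operatorname{alt}^*b=b\otimes e_j-\operatorname{alt}^*(e_j\wedge b)$, we have $\mu^\circ=\operatorname{div}F$ with
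$$F_j=(b\otimes e_j)^\circ=b\otimes e_j-\frac{\operatorname{alt}^*(e_j\wedge b)}{k+1}-\frac{\operatorname{tr}^*\iota_jb}{m+1}.$$
Contracting term by term,
$$\sum\iota_jF_j=\Big(1+\frac m{k+1}-\frac1{m+1}\Big)\operatorname{alt}^*b=q\operatorname{alt}^*b=-\frac qk\operatorname{alt}^*a,$$
$$\sum\langle F_j,e_j\rangle=\Big(n-\frac m{k+1}-\frac k{m+1}\Big)b=kq\,b=-q\,a .$$
By the Lemma, the integral of $\mu^\circ$ cancels the other two terms in (4). ∎

This completes the proof of the theorem.

## 5. Agreement with the operators of [H]

We evaluate the kernel defined in [H, §4.2] and obtain (4). Only its definition is used.

**The definition.** On $H\times S$ write $d=d_H+d_S$, and put
$$\eta=R\xi=u-x,\qquad \beta=\langle u,dx\rangle,\qquad \kappa=d_S\beta .$$
At the base point of [H], the first and last basis vectors of $\mathbb V$ are $\xi/\sqrt2$ and $\eta/\sqrt2$. So the objects called $E^*$ and $S$ there are $\beta$ and $R$, and the remaining ingredients are
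$$f_1v=\tfrac12\langle v,\eta\rangle\xi,\qquad f_{-1}v=\tfrac12\langle v,\xi\rangle\xi,\qquad d^\theta_Kf=R\,d_H(Rf).$$
Harrach's operator is $\alpha\mapsto\int_S\phi_k\wedge\alpha$, with densities evaluated at $\xi$, where
$$\Sigma_k=(k+1)(\beta R-d_K^\theta f_1)+(n+2)\,d_K^\theta f_{-1},$$
$$\phi_k=*\big(k\,\beta\wedge\kappa^{m-1}\wedge d_S\Sigma_k+\kappa^m\wedge\Sigma_{-1}\big).$$
Here $*$ is the Hodge star of $H$. In applying $*$ and $\int_S$, forms on $H$ are written to the left of forms on $S$.

**Expanding the kernel.** Introduce the $W$-valued one-forms
$$w=dx-\beta u=\sum w^je_j,\qquad \vartheta=d_Su=\sum\vartheta^je_j .$$
Then $\kappa=\sum\vartheta^j\wedge w^j$. From $\xi=y\nu$ and $\eta=\xi-2x$ we get $d_H\xi=\beta\xi$ and $d_H\eta=-\beta\eta-2w$. So for constant $v\in\mathbb V$,
$$\Sigma_kv=(k+1)\Big(\beta\,\big(Rv+\langle v,\eta\rangle\xi\big)+\langle v,w\rangle\xi+\langle v,\eta\rangle w\Big)-(n+2)\langle v,\xi\rangle w .$$

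Next, $d_S\xi=d_S\eta=\vartheta$, and $d_Sw\equiv-\kappa u$ modulo $\beta$. The $W$-component of $v$ is $v_W=Rv+\langle v,\eta\rangle x-\langle v,u\rangle\xi$. Hence, modulo $\beta$,
$$d_S\Sigma_kv\equiv(k+1)\big(\kappa\,v_W+\vartheta\wedge\langle v,w\rangle\big)-(m+1)\langle v,\vartheta\rangle\wedge w+(n+2)\langle v,\xi\rangle\,\kappa\,u. \tag{7}$$

(In [H], $\Sigma_k$ itself is said to kill $\xi$ and to be $TH$-valued. These properties in fact hold for $\beta\wedge d_S\Sigma_k$ and $\Sigma_{-1}$, which are all that enter $\phi_k$.)

**The Hodge star.** Orient $H$ by $\beta\wedge w^1\wedge\dots\wedge w^n$ and $S$ by $\mathrm{vol}=\vartheta^1\wedge\dots\wedge\vartheta^n$. Other orientations change all the operators by one common sign.

Let $\varepsilon=(-1)^{m(m+1)/2}(m-1)!$. Let $b$ be a $k$-form on $S_x$, read on the right-hand sides below as an element of $\Lambda^kW\subset\Lambda^kT_x^*H$. Then
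$$\begin{aligned}
*(\beta\wedge\kappa^m)\wedge b&=\varepsilon m\;b\wedge\mathrm{vol},\\
*(\beta\wedge\kappa^{m-1}\wedge\vartheta^i\wedge w^j)\wedge b&=\varepsilon\;\iota_j(e_i\wedge b)\wedge\mathrm{vol},\\
*(w^j\wedge\kappa^m)\wedge b&=-\varepsilon m\;u\wedge\iota_jb\wedge\mathrm{vol}.
\end{aligned} \tag{8}$$

The first identity follows from $\kappa^m=\varepsilon m\sum_{|J|=m}w^J\wedge\vartheta^J$. The second follows from the first, applied to the $(k+1)$-form $\vartheta^i\wedge b$, and the rule $*(\psi\wedge w^j)=\iota_j{*\psi}$ for forms $\psi$ on $H$. Moving $w^j$ past the $m$ factors $\vartheta$ contributes the sign $(-1)^m$. The third follows from the first by applying the infinitesimal rotation $\beta\mapsto w^j$, $w^j\mapsto-\beta$ of $T_x^*H$, which commutes with $*$.

**Conclusion.** Insert $\alpha=a\otimes u+\sum\mu_j\otimes e_j+r\otimes\xi$ into (7) and into $\Sigma_{-1}v=-(n+2)\langle v,\xi\rangle w$, and use (8). Apart from their coefficients and the factor $\varepsilon$, the first three terms of (7) yield $m\mu$, $\ \mu-\operatorname{tr}^*\operatorname{tr}\mu$ and $\operatorname{alt}^*\operatorname{alt}\mu$. Altogether,
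$$\begin{aligned}
\phi_k\wedge\alpha=\varepsilon\Big[&\,k(k+1)\big((m+1)\mu-\operatorname{tr}^*\operatorname{tr}\mu\big)-k(m+1)\operatorname{alt}^*\operatorname{alt}\mu\\
&+m(n+2)\big(k\,a\otimes u+u\wedge\operatorname{alt}^*a\big)\Big]\wedge\mathrm{vol}.
\end{aligned}$$
By (2) and $c_k=\varepsilon\,k(k+1)(m+1)$, this equals
$$c_k\Big(\mu^\circ+q\,a\otimes u+\frac qk\,u\wedge\operatorname{alt}^*a\Big)\wedge\mathrm{vol}.$$
So Harrach's operator is (4), for every $k$ and $\lambda$. ∎

## References

[CD] D. M. J. Calderbank and T. Diemer, *Differential invariants and curved Bernstein–Gelfand–Gelfand sequences*, J. Reine Angew. Math. 537 (2001).

[CHJ] A. Čap, C. Harrach and P. Julg, *Poisson transforms, the BGG complex, and discrete series representations of SU(n+1,1)*, arXiv:2402.08262.

[CSS] A. Čap, J. Slovák and V. Souček, *Bernstein–Gelfand–Gelfand sequences*, Ann. of Math. 154 (2001).

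[G] P.-Y. Gaillard, *Transformation de Poisson de formes différentielles. Le cas de l'espace hyperbolique*, Comment. Math. Helv. 61 (1986).

[H] C. Harrach, *Poisson transforms adapted to BGG-complexes*, arXiv:1806.08599.

[H2] C. Harrach, PhD thesis, University of Vienna, 2017; Proposition 3.4.3, as cited in [H].

[L] J. Lott, *Invariant currents on limit sets*, Comment. Math. Helv. 75 (2000); arXiv:math/9807025.

[O] M. Olbrich, *Cohomology of convex cocompact groups and invariant distributions on limit sets*, arXiv:math/0207301.

[W] E. Witten, *Anti de Sitter space and holography*, Adv. Theor. Math. Phys. 2 (1998).
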